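\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\trho}{\tilde\rho}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Edge asymptotics of skew Young diagrams with free boundaries\\ at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit law of the first part of a free boundary Schur measure in every regime where no single variable is felt on the scale of the fluctuations. The two fugacities, the variables, and the boundary parameters in $[0,1]$ may vary arbitrarily. At low and intermediate temperature the limits form a four-parameter family of Fredholm pfaffians, which contains the Tracy--Widom laws and the crossover laws of Betea, Bouttier, Nejjar and Vuleti\'c. At high temperature they form a one-parameter family of Bessel laws, which are Gumbel only at the two ends of the family.
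\end{abstract}

\section{Introduction and main results}

\textbf{Background.\ } The first part of a random partition has Tracy--Widom fluctuations under the poissonized Plancherel and corner growth measures~\cite{bdj,joh} and their symmetrized versions~\cite{br}. Under the uniform measure it has Gumbel fluctuations~\cite{el}. Betea, Bouttier, Nejjar and Vuleti\'c~\cite{bbnv2} connected the two situations by measures on skew diagrams whose end shapes are free and carry fugacities $u,v$. Their Theorems 1.1 and 1.2, given with a sketch of proof, describe one critical window. In it the fugacities tend to $1$ at a prescribed rate and are equal (or $v=1$), all boundary parameters tend to $1$, and the corner growth parameter is $q=1-u^2\to0$. They also remark that a fixed $u$ gives the classical laws.

Later work concerns the case $v=1$, $\rho^-=0$ in the notation below. Imamura, Mucciconi and Sasamoto~\cite{ims} related it, for even columns, to the half-space log-gamma polymer and KPZ equation. He~\cite{he} used it at fixed fugacity for half-space ASEP, and He and Wheeler~\cite{hw} found further exact symmetries. For periodic instead of free boundaries, Betea and Bouttier~\cite{bb} treated the Plancherel case at all temperatures.

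We prove a limit theorem at all temperatures for free boundaries and general variables. It covers every scaling of the measures of~\cite{bbnv2} with diverging fluctuations, except some in which the number of variables stays bounded.

\textbf{Outline.\ } The results are stated next. Section~\ref{sec:paths} reads the measure as a family of paths, and Section~\ref{sec:dist} defines the limit laws. Sections~\ref{sec:high} and~\ref{sec:low} contain the proofs.

\textbf{Main results.\ } We use specializations $\rho$ with $H(\rho;z)=e^{\epsilon z}\prod_x(1-xz)^{-1}$, where $\epsilon\ge0$ and the \emph{variables} $x$ lie in $(0,1)$. Let $\rho^+,\rho^-$ be two of them, not both zero, with finitely many variables. Let $0<u,v\le1$ with $uv<1$, and let $a_i,b_i\in[0,1]$ with $\max(a_i,b_i)=1$ for $i=1,2$. Write $oc$ and $or$ for the numbers of odd columns and odd rows, and consider
\begin{equation}\label{eq:M}
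\M(\mu,\lambda,\nu)\propto a_1^{oc(\mu)}b_1^{or(\mu)}\,a_2^{oc(\nu)}b_2^{or(\nu)}\,u^{|\mu|}v^{|\nu|}\,s_{\lambda/\mu}(\rho^+)\,s_{\lambda/\nu}(\rho^-).
\end{equation}
The measures of~\cite{bbnv2}, with any of their four boundary labels, arise when $\rho^+$ is purely Plancherel or consists of $n$ variables $q$, and either $\rho^-=\rho^+$ (\emph{up-down}) or $\rho^-=0$, $v=1$ (\emph{upwards}).

Put $uv=e^{-r}$, $p=e^{-2r}$, and
\[
\trho^+=\bigcup_{j\ge0}p^j(\rho^+\cup u^2\rho^-),\qquad
\trho^-=\bigcup_{j\ge0}p^j(\rho^-\cup v^2\rho^+),\qquad
F(z)=\frac{H(\trho^+;z)}{H(\trho^-;1/z)}.
\]
Thus $\trho^+=\rho^+\cup u^2\trho^-$ and $\trho^-=\rho^-\cup v^2\trho^+$. Let
\[
V(\rho)=\epsilon+\sum_x\frac{x}{(1-x)^2},\qquad W(\rho)=\epsilon+\sum_x\frac{x(1+x)}{(1-x)^3}.
\]
Replacing $(u,v,\rho^+,\rho^-)$ by $(cu,v/c,c\rho^+,\rho^-/c)$ preserves $\M$ and turns $F(z)$ into $F(cz)$. The function $zF'/F$ is convex in $\log z$ and blows up at both ends of its interval of regularity. We \emph{normalize} so that its minimum is at $z=1$, that is, $V(\trho^+)=V(\trho^-)$. The two relations between $\trho^\pm$ show that we still have $u,v\le1$. Now set
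\[
u=e^{-t_1},\quad v=e^{-t_2},\quad m=\frac{F'(1)}{F(1)},\quad 2\sigma^3=W(\trho^+)+W(\trho^-),\quad d=1-\max x,
\]
where the maximum is over the variables of $\rho^\pm$, and $d=1$ if there are none. The scale $\sigma$ is that of Tracy--Widom fluctuations, and $1/r$ plays the role of temperature.

We need two centerings. With $\ell(a)=\sum_{j\ge0}ap^j/(e^{1/\sigma}-ap^j)$ and $\ell_i(z)=\ell(a_iz)+\ell(-z)-\ell(-b_iz)$, the first is
\[
m_1=m+\ell_1(u)+\ell_1(uv^2)+\ell_2(v)+\ell_2(u^2v)-2\ell(v^2).
\]
For the second, let
\[
h_i(z)=\frac{1+b_iz}{(1-a_iz)(1+z)},\qquad \hat H(z)=H(\rho^+;z/u)H(\rho^-;z/v),\qquad w_j=e^{-rj}(a_1a_2)^{j\bmod2},
\]
\begin{equation}\label{eq:Z}
Z=\begin{cases}\frac4\pi(1-a_1^2a_2^2)\int_0^\pi|(h_1h_2\hat H)(e^{\im\theta})|^2\sin^2\theta\,\dx\theta,&a_1a_2<1,\\[3pt]
\frac14\big(\sum_\pm(1\pm b_1)(1\pm b_2)\hat H(\pm1)\big)^2,&a_1a_2=1,\end{cases}
\end{equation}
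and put $m_2=\frac1{2r}\log Z+\sum_{j\ge1}2w_j^2/(1-w_j^2)$.

\begin{thm}\label{thm:main}
Consider any sequence of normalized measures~\eqref{eq:M} such that
\begin{equation}\label{eq:hyp}
d\,(\sigma+1/r)\to\infty.
\end{equation}
\begin{enumerate}
\item[(i)] Suppose that $t_1\ge t_2$, and that $\sigma t_i\to\eta_i$ and $-\sigma\log a_i\to\alpha_i$ in $[0,\infty]$, with $\eta_1>0$. Then
\[
\M(\lambda_1\le m_1+\sigma s)\to F^{\eta_1,\eta_2;\alpha_1,\alpha_2}(s).
\]
\item[(ii)] Suppose that $\sigma r\to0$ and $-r^{-1}\log(a_1a_2)\to\gamma\in[0,\infty]$. Then
\[
\M(\lambda_1\le m_2+s/r)\to G^\gamma(s).
\]
\end{enumerate}
The limits are defined in Section~\ref{sec:dist}. They are continuous probability distribution functions.
\end{thm}

After possibly exchanging the two boundaries, every sequence satisfying~\eqref{eq:hyp} has a subsequence of type (i) or (ii). So the theorem lists all the limits. The parameters $b_i$ need not converge, and they affect only the centering.

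\begin{cor}
Theorem~\ref{thm:main} applies to every sequence of the measures of~\cite{bbnv2} with $\sigma+1/r\to\infty$, provided $n\to\infty$ in the corner growth case. No relation between $u,v,q,n,\epsilon$ is required. In the Plancherel case $m=2M$ and $\sigma=M^{1/3}$, where, in the original parameters,
\[
M=\frac{\epsilon}{1-u^2}\ \text{(upwards)},\qquad M=\frac{\epsilon\sqrt{(1+u^2)(1+v^2)}}{1-u^2v^2}\ \text{(up-down)}.
\]
\end{cor}
\begin{proof}
In the Plancherel case $d=1$ and the normalized $F$ is $e^{M(z-1/z)}$. In the other case $2\sigma^3\ge n(1-d)/d^3$, so $d\ge1/2$ or $\sigma d\ge(n/4)^{1/3}$.
\end{proof}

For instance, take $q$ fixed, $u=v$ and $r\to0$. Then $\sigma^3\asymp n/r$, and the crossover occurs at $r\asymp n^{-1/2}$ with fluctuations of order $n^{1/2}$. Condition~\eqref{eq:hyp} cannot be dropped: if $n=1$, $q\to1$ and $u=v\to0$ fast enough, the up-down measure has a single row and an exponential limit law. We do not treat attractive boundaries $a_i>1$, which lie outside the range of~\cite{bbnv2}.

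Below, $c$ and $C$ are positive constants that do not depend on the index of the sequence.

\section{A path interpretation}\label{sec:paths}

Here and in Section~\ref{sec:high} we assume $\epsilon^\pm=0$ and $a_i>0$. This loses nothing. The measure and the quantities above are limits of those obtained by replacing $\epsilon$ by many equal variables and $a_i=0$ by small positive values, so a diagonal argument applies.

Let $z_1,\dots,z_n$ be the variables of $\rho^+/u$, and $z_{n+1},\dots,z_N$ those of $\rho^-/v$. By the branching rule, $\M$ is a marginal of a measure on interlacing sequences $\mu=\lambda^{(0)}\prec\dots\prec\lambda^{(n)}=\lambda\succ\dots\succ\lambda^{(N)}=\nu$. Row $j$ is the path $X_j(i)=\lambda_j^{(i)}$. As $oc(\mu)=\mu_1-\mu_2+\cdots$, the weight of a sequence is
\begin{equation}\label{eq:rows}
\prod_{j\ge1}\Omega(X_j)\big(a_1^{X_j(0)}a_2^{X_j(N)}\big)^{(-1)^{j-1}}e^{-r\lambda_j},
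\end{equation}
where $\Omega(X)=b_1^{X(0)\bmod2}\,b_2^{X(N)\bmod2}\prod_iz_i^{|X(i)-X(i-1)|}$.

A \emph{shape} is a path modulo even vertical translations. For two shapes, the values of $X(n)-X'(n)$ for which $X'$ interlaces below $X$ form a set $\Delta(X,X')+2\Z_{\ge0}$, with $\Delta\ge0$. Write $\Delta_j=\Delta(X_j,X_{j+1})$ and $L=\sum_j\Delta_j$.

Let $\mathbf P$ be the probability on pairs of shapes proportional to $\Omega(X_1)\Omega(X_2)a_1^{g(0)}a_2^{g(N)}$, where $g=X_1-X_2$ is placed so that $g(n)=\Delta_1$. Let $Z$ be the total weight. Lemma~\ref{lem:osc} shows that it equals~\eqref{eq:Z}. For $b_1=b_2=1$ this is essentially the two-layer Gibbs measure of Barraquand, Corwin and Yang~\cite{bcy}, whose partition function Barraquand~\cite{bar} wrote as an integral.

The first assertion below is a variant of the last passage decomposition in~\cite[Theorem 2.1]{bbnv2}. Our derivation avoids RSK and also gives the moments of $p^{-L}$.

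\begin{prop}\label{prop:mom}
We have $\lambda_1=L+2\sum_jk_j$, where the $k_j$ are independent of each other and of $L$, and $\operatorname{Prob}(k_j=k)=(1-w_j^2)w_j^{2k}$. If all $z_i<1$, then
\[
\E\,p^{-L}=Z\,\mathbf E\,e^{r\Delta_1},\qquad \E\,p^{-2L}=Z^2\,\mathbf E\,e^{r(3\Delta_1+2\Delta_2+\Delta_3)},
\]
where on the right $(X_1,X_2)$ and $(X_3,X_4)$ are independent with law $\mathbf P$.
\end{prop}
\begin{proof}
Write $\lambda_j-\lambda_{j+1}=\Delta_j+2k_j$. Configurations correspond bijectively to a sequence of shapes and a sequence of integers $k_j\ge0$, both eventually zero. Summation by parts turns~\eqref{eq:rows} into
\[
\prod_j\omega_j(X_j)\,w_j^{\Delta_j+2k_j},\qquad \omega_j(X)=\Omega(X)\big(a_1^{X(0)-X(n)}a_2^{X(N)-X(n)}\big)^{(-1)^{j-1}}.
\]
This proves the first assertion. Inserting $p^{-kL}$ replaces $w_j^{\Delta_j}$ by $w_{j-2k}^{\Delta_j}$. Since $w_0=1$, the first $2k$ shapes decouple from the rest. Since $\omega_{j+2}=\omega_j$, the sum over the rest cancels the normalization. What remains for $k=1,2$ is the stated expression.
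\end{proof}

\begin{prop}\label{prop:fkg}
For every $k$, $\ \M(\lambda_1\le k)\le2\big/\sum_j\M(\lambda_j>k)$.
\end{prop}
\begin{proof}
Interlacing is preserved by coordinatewise minima and maxima, and~\eqref{eq:rows} is a product of functions of single coordinates. So the FKG inequality~\cite{fkg} applies, first in a finite box and then in the limit. Given rows $1$ and $2$, the other rows have the law of the whole configuration conditioned on a decreasing event. Hence $\M(\lambda_{j+2}>k)\le\M(\lambda_1>k)\,\M(\lambda_j>k)$. This inequality passes to the limits $\epsilon^\pm>0$ and $a_i=0$. Sum it over $j$, noting that for $k\ge0$ the sum is at most $\E|\lambda|<\infty$.
\end{proof}

\section{Definition of the distribution functions}\label{sec:dist}

\textbf{The pfaffian laws.\ } If $\eta_2=\infty$, set $F^{\eta_1,\eta_2;\alpha_1,\alpha_2}=F_{\mathrm{GUE}}$. Otherwise let $\eta=\eta_1+\eta_2$ and $\sn(\zeta)=\frac{2\eta}\pi\sin\frac{\pi\zeta}{2\eta}$, read as $\zeta$ if $\eta=\infty$. For $t\in[0,\infty]$ let
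\[
E_t(\zeta)=\prod_{j\ge0}\frac{t+2\eta j+\zeta}{t+2\eta j+1}\exp\frac{1-\zeta}{t+2\eta j+1}.
\]
Factors with $t+2\eta j=\infty$ are omitted, and $\infty\cdot0=0$. Define
\[
\phi_1(\zeta)=\frac{e^{\zeta^3/3}\,E_{\alpha_1+\eta_1+2\eta_2}(\zeta)\,E_{\alpha_2+\eta_2}(\zeta)}{E_{\alpha_1+\eta_1}(-\zeta)\,E_{\alpha_2+2\eta_1+\eta_2}(-\zeta)\,E_{2\eta_2}(2\zeta)},\qquad
\phi_2(\zeta)=\frac1{\phi_1(-\zeta)\,\sn(2\eta_2-2\zeta)}.
\]
Fix $\tau>0$ smaller than a tenth of every positive number among $1,\eta_1,\eta_2,\alpha_2$. With $e_1=1$ and $e_2=-1$, put
\begin{equation}\label{eq:A}
A_{i,j}(x,y)=\iint_{(\tau+\im\R)^2}\phi_i(\zeta)\phi_j(\omega)\frac{\sn(\zeta-\omega+(e_i-e_j)\eta_2)}{\sn(\zeta+\omega+(e_i+e_j)\eta_2)}e^{-x\zeta-y\omega}\frac{\dx\zeta\,\dx\omega}{(2\pi\im)^2}.
\end{equation}

Two changes are made when $\eta_2=0$. In that case $\phi_2(\zeta)/\phi_1(\zeta)$ equals $2\varkappa\zeta/(\alpha_2^2-\zeta^2)$, or $2\varkappa\zeta$ if $\alpha_2=\infty$, for a constant $\varkappa>0$. First, we add to $A_{2,2}$ the term
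\begin{equation}\label{eq:B}
-\varkappa\sgn(x-y)e^{-\alpha_2|x-y|}\quad(\alpha_2<\infty),\qquad 2\varkappa\,\delta'(x-y)\quad(\alpha_2=\infty).
\end{equation}
Second, if also $\alpha_2=0$, each integral $\int\frac{\dx\zeta}{2\pi\im}$ against $\phi_2$ is replaced by $\int\frac{\dx\zeta}{2\pi\im}-\operatorname{Res}_{\zeta=0}$, and the double residue is omitted. Finally,
\[
F^{\eta_1,\eta_2;\alpha_1,\alpha_2}(s)=\pf(J-A)_{L^2(s,\infty)}=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{(s,\infty)^n}\pf[A(x_k,x_l)]_{k,l=1}^n\,\dx x.
\]
In each term of a pfaffian, a variable enters at most one factor $\delta'$. We read $\iint_{(s,\infty)^2}\delta'(x-y)\varphi(x,y)$ as $\frac12\int_s^\infty(\partial_y\varphi-\partial_x\varphi)(x,x)\,\dx x$.

For finite $t$ and $\eta$, $E_t(\zeta)$ is an exponential divided by $\Gamma(\frac{t+\zeta}{2\eta})$. For finite parameters, the cases $\eta_2=0$ and $\eta_1=\eta_2$ therefore give the two kernels of~\cite[Section 3]{bbnv2}, up to translation and conjugation. The one difference is the factor $e^{-\alpha_2|x-y|}$ in~\eqref{eq:B}, which is absent from the formula printed there. Kernels of the type $\eta_2=0$ also occur for the half-space KPZ equation~\cite{bkl,ims}. The case $\eta_1=\infty$ is that of a single free boundary~\cite{br,si}, with the GOE and GSE laws at $\eta_2=0$ and $\alpha_2=0,\infty$.

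\textbf{The Bessel laws.\ } Let $G^\gamma$ be the distribution function of
\[
\sum_{j\ge1}\frac{\mathbf e_j-1}{j+\gamma\,(j\bmod2)},
\]
where the $\mathbf e_j$ are independent standard exponential variables. If $\Gamma_\theta$ is a Gamma$(\theta)$ variable and $\psi=\Gamma'/\Gamma$, then $\sum_{k\ge0}(\mathbf e_{k+1}-1)/(k+\theta)$ has the law of $\psi(\theta)-\log\Gamma_\theta$. Separating even and odd $j$ gives, for $\theta=(1+\gamma)/2<\infty$,
\[
G^\gamma\Big(s+\frac{\psi(1)+\psi(\theta)}2\Big)=\frac2{\Gamma(\theta)}\,e^{-\theta s}K_\theta(2e^{-s}).
\]
Both $G^0$ and $G^\infty$ are Gumbel laws, with scales $1$ and $1/2$. No other $G^\gamma$ is, as the poles of its Laplace transform show.

\section{Proof at high temperature}\label{sec:high}

We show that $L$ is deterministic on the scale $1/r$. For an interval $I$ of steps put $U_I=1+\sum_{i\in I}z_i/(1-z_i)^2$, and let $U=U_{\{1,\dots,N\}}$. Let $\bar X$ be the path with increments $z_i/(1-z_i)$ for $i\le n$ and $-z_i/(1-z_i)$ for $i>n$. Put $\osc X=\max(X-\bar X)-\min(X-\bar X)$. The steps of $\bar X$ have size at most $\sqrt U$, so
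\begin{equation}\label{eq:Dosc}
\Delta(X,X')\le\osc X+\osc X'+\sqrt U+2.
\end{equation}

\begin{lem}\label{lem:osc}
If all $z_i<1$, the total weight $Z$ equals~\eqref{eq:Z}, and $\mathbf E\exp(c\osc X_j/\sqrt U)\le C$ for $j=1,2$, with absolute constants.
\end{lem}
\begin{proof}
Write $\|Y\|=\inf\{t:\mathbf Ee^{|Y|/t}\le2\}$. We first claim that the increment of $X_j-\bar X$ over any interval $I$ has norm at most $C\sqrt{U_I}$. We may assume that all steps of $I$ go in the same direction.

If $a_1a_2=1$, the two shapes are independent, and summing $\Omega$ over parities gives~\eqref{eq:Z}. Each shape has density at most $4$ with respect to a path with independent geometric increments and uniform initial parity, because the latter has two even ends with probability at least $1/4$. The claim follows.

Otherwise we may assume $a_1<1$, so that $b_1=1$. Raise $X_1$ by $2k$, with $k$ independent and geometric of parameter $(a_1a_2)^2$. This produces all interlacing pairs modulo even translations, with total weight $Z/(1-a_1^2a_2^2)$. Summing over the two parities of the translation gives the right end the weight $\mathfrak b(g(N))$, where
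\begin{equation}\label{eq:b}
\mathfrak b(g)=\begin{cases}(1+b_2^2)a_2^g,&g\text{ even},\\2b_2a_2^g,&g\text{ odd}.\end{cases}
\end{equation}
Let $B\in SU(2)$ be Haar distributed, with eigenvalues $e^{\pm\im\theta}$, $0\le\theta\le\pi$. Let $\chi_g$ be the character of dimension $g+1$. Then $\sum_ga_1^g\chi_g=|h_1(e^{\im\theta})|^2$ and $\mathfrak b(g)=2\int\chi_g|h_2(e^{\im\theta})|^2\dx B$. By the Pieri rule, step $i$ acts on the gap $g$ as multiplication by $\sum_kz_i^k\chi_k=\det(1-z_iB)^{-1}$. The total weight is therefore $2\int|h_1h_2|^2\prod_i\det(1-z_iB)^{-1}\dx B$, which gives~\eqref{eq:Z}.

The weight of the block $I$ between end values $\kappa\subset\kappa'$ is $\sum_\pi c_{\kappa\pi}^{\kappa'}s_\pi(z_I)$. Here $\pi$ has at most two rows and the $c_{\kappa\pi}^{\kappa'}$ are $GL_2$ multiplicities. Use this sum to adjoin a random $\pi$ to the pair of paths. Both $\kappa'_j-\kappa_j$ lie in $[\pi_2,\pi_1]$, and
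\[
\mathbf P(\pi)\propto s_\pi(z_I)\int s_\pi(B)\,|h_1h_2|^2\prod_{i\notin I}\det(1-z_iB)^{-1}\dx B.
\]
Given $\pi$, let $Y$ be uniform on $\{\pi_2,\dots,\pi_1\}$. Put $T=\operatorname{diag}(e^h,1)$ with $|h|\le c/\sqrt{U_I}$. Then $\mathbf E[e^{hY}\mid\pi]=s_\pi(T)/s_\pi(1,1)$. Schur's lemma and the Cauchy identity give
\[
\mathbf Ee^{hY}=\frac{\int|h_1h_2|^2\prod_{i\in I}\det(1-z_iTB)^{-1}\prod_{i\notin I}\det(1-z_iB)^{-1}\dx B}{\int|h_1h_2|^2\prod_i\det(1-z_iB)^{-1}\dx B}.
\]
Since $1-\cos\theta\ge2(1-\cos\frac\theta2)$, we have for $i\in I$
\[
\Re\det(1-z_iTB)=(1-z_i)(1-z_ie^h)+z_i(1+e^h)(1-\cos\theta)\ge\frac{1-z_ie^h}{1-z_i}\,|1-z_ie^{\im\theta/2}|^2.
\]
For $i\notin I$ we use $\det(1-z_iB)\ge|1-z_ie^{\im\theta/2}|^2$. The density $\mathfrak m(\theta)=|h_1h_2|^2\sin^2\theta$ satisfies $\mathfrak m(\theta)\le4\mathfrak m(\theta/2)$: if $a_2=1$ it is decreasing, and otherwise $|h_1h_2|$ is. Substituting $\theta\mapsto\theta/2$ in the numerator yields
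\[
\mathbf Ee^{hY}\le8\prod_{i\in I}\frac{1-z_i}{1-z_ie^h}\le Ce^{h\bar m},\qquad \bar m=\sum_{i\in I}\frac{z_i}{1-z_i}.
\]
Given $\pi$, we have $|Y-\bar m|\ge\frac12\max_j|\pi_j-\bar m|$ with probability at least $1/4$. The claim follows.

Now group the times $i$ according to their side of $n$ and the integer part of $U_{\{1,\dots,i\}}$. Within a group, $X_j$ is monotone and $\bar X$ moves by less than $1$. So it suffices to consider the first and last time of each group. In the metric $\sqrt{U_{(i,i']}}$, $i<i'$, these times are covered by $CU/\delta^2$ balls of radius $\delta\le\sqrt U$. The entropy bound~\cite[Corollary 2.2.5]{vw} gives
\[
\|\osc X_j\|\le C+C\int_0^{\sqrt U}\log(CU/\delta^2)\,\dx\delta\le C\sqrt U.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Here~\eqref{eq:hyp} says that $r/d\to0$. The normalization gives
\begin{equation}\label{eq:V}
V(\rho^+)=V(\trho^-)-V(u^2\trho^-)=\int_0^{2t_1}W(e^{-t}\trho^-)\,\dx t\le4t_1\sigma^3,
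\end{equation}
and likewise $V(\rho^-)\le4t_2\sigma^3$. So eventually all $z_i<1$, and $r^2U\le r^2+C(\sigma r)^3\to0$.

By Proposition~\ref{prop:mom}, \eqref{eq:Dosc}, Lemma~\ref{lem:osc} and H\"older's inequality, the first two moments of $p^{-L}/Z$ tend to $1$. Hence $2rL-\log Z\to0$ in probability. The independent variables $2rk_j$ converge in law to $\mathbf e_j/(j+\gamma(j\bmod2))$ and have variance at most $j^{-2}$. So $\sum_j2r(k_j-\E k_j)$ converges in law to $G^\gamma$.
\end{proof}

\section{Proof at low and intermediate temperature}\label{sec:low}

We prove Theorem~\ref{thm:main}(i). Now $\sigma r\ge c$ and $\sigma d\to\infty$. In sums over variables, a Plancherel part is read as a limit of many small variables.

\textbf{The correlation kernel.\ } Let $D\in\Z$ be independent of $\lambda$, with $\operatorname{Prob}(D=j)\propto p^{j^2}$. Put $\vartheta(\xi)=\E e^{2D\xi}$ and
\[
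\Theta(\xi)=e^{\xi/2}\frac{(e^{-\xi},pe^\xi;p)_\infty}{(p;p)_\infty^2}=2\sinh\frac\xi2\prod_{j\ge1}\Big(1-\frac{\sinh^2(\xi/2)}{\sinh^2(jr)}\Big),
\]
\[
R_{i,j}(\xi,\xi')=\vartheta\big(\xi+\xi'+(e_i+e_j)t_2\big)\frac{\Theta(\xi-\xi'+(e_i-e_j)t_2)}{\Theta(\xi+\xi'+(e_i+e_j)t_2)}.
\]
With $z=e^\xi$, let
\[
f_1(\xi)=\frac{z^{-1/2}F(z)}{(v^2z^{-2};p)_\infty}\prod_{j\ge0}\frac{h_1(p^juz)\,h_2(p^ju^2vz)}{h_1(p^juv^2/z)\,h_2(p^jv/z)},\qquad f_2(\xi)=\frac1{f_1(-\xi)\Theta(2t_2-2\xi)}.
\]
Then $\{\lambda_j-j+\frac12+2D\}$ is a pfaffian point process on $\Z+\frac12$ with kernel
\begin{equation}\label{eq:K}
K_{i,j}(k,k')=\iint f_i(\xi)f_j(\xi')R_{i,j}(\xi,\xi')e^{-k\xi-k'\xi'}\frac{\dx\xi\,\dx\xi'}{(2\pi\im)^2}.
\end{equation}
A variable of \emph{type} $i$, meaning an argument of $f_i$, runs over $x_i+\im[-\pi,\pi]$. Here $-t_2<x_1<t_1$, $-t_1<x_2<t_2$, $x_1+x_2>0$ and $|x_i|<d$. Multiplying $f_1$ by a constant changes no pfaffian.

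This is~\cite[Theorem 2.5]{bbnv1} at $t=1$ in logarithmic variables, with boundary weights included as in~\cite[Section 4]{bbnv2}. Indeed, the Littlewood identities~\cite[I.5, Examples 4, 7, 8]{mac} give $a_i^{oc(\mu)}b_i^{or(\mu)}=\sum_\kappa s_{\mu/\kappa}(\varrho_i)$, where $H(\varrho_i;z)=(1-z)h_i(z)$. So the boundary weights amount to adding $u\varrho_1$ to $\rho^+$ and $v\varrho_2$ to $\rho^-$. These specializations are not nonnegative. However, the cited theorem is an identity of series in the power sums, and both sides continue analytically along $s\varrho_i$, $0\le s\le1$.

Poisson summation gives $\vartheta(s)\le e^{s^2/2r}$ for real $s$. Thus $\E(2D)^2\le1/r\le C\sigma$, so $D/\sigma\to0$ in probability and $\vartheta(\zeta/\sigma)\to1$. As in~\cite{bb}, the shift can be dropped once the limit law is known to be continuous.

\textbf{Rescaling.\ } Let $S(\xi)=\log(F(e^\xi)/F(1))-m\xi$. For $|a|\le1$ put
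\[
P_a(\zeta)=\frac{(ae^{-\zeta/\sigma};p)_\infty}{(ae^{-1/\sigma};p)_\infty}\,e^{(1-\zeta)\ell(a)/\sigma},\qquad P^{(i)}_z=\frac{P_{a_iz}P_{-z}}{P_{-b_iz}}.
\]
By the choice of $m_1$, the function $f_1(\zeta/\sigma)e^{-m_1\zeta/\sigma}$ is a constant multiple of
\begin{equation}\label{eq:Phi}
\Phi_1(\zeta)=e^{S(\zeta/\sigma)-\zeta/2\sigma}\,\frac{P^{(1)}_{uv^2}(\zeta)\,P^{(2)}_v(\zeta)}{P^{(1)}_u(-\zeta)\,P^{(2)}_{u^2v}(-\zeta)\,P_{v^2}(2\zeta)}.
\end{equation}
Let $\Phi_2(\zeta)=1/\big(\Phi_1(-\zeta)\,\sigma\Theta(2t_2-2\zeta/\sigma)\big)$. For $k=m_1+\sigma x$ and $k'=m_1+\sigma y$ we may take
\begin{equation}\label{eq:Ks}
\sigma K_{i,j}(k,k')=\iint\Phi_i(\zeta)\Phi_j(\omega)R_{i,j}(\zeta/\sigma,\omega/\sigma)e^{-x\zeta-y\omega}\frac{\dx\zeta\,\dx\omega}{(2\pi\im)^2}.
\end{equation}

The $j$-th factor of $P_a$ is $1+O(j^{-2})$, locally uniformly in $\zeta$. Hence $P_a\to E_t$ if $a\ge0$ and $-\sigma\log a\to t$, while $P_a\to1$ if $a\le0$. Also $\sigma\Theta(\zeta/\sigma)\to\sn(\zeta)$. Since $\sigma d\to\infty$, we have $S(\zeta/\sigma)\to\zeta^3/3$. For $\eta_2<\infty$, the integrand of~\eqref{eq:Ks} therefore converges to that of~\eqref{eq:A}, locally uniformly off the poles. We need a dominating function.

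\textbf{Contours.\ } Write $\langle\zeta\rangle=(2+|\Im\zeta|)e^{|\Re\zeta|}$. Define $\varsigma(\theta)\in[0,|\theta|]$ by $\sinh(\varsigma/2)=|\sin(\theta/2)|$, and note that $\varsigma<2$. Let $\mathcal C(T)$ be the curve
\[
\Re\zeta=\max\Big\{\tau,\ \sigma\min\big(\varsigma(y/\sigma),T\big)-\frac\tau{1+y^2}\Big\},\qquad y=\Im\zeta\in[-\pi\sigma,\pi\sigma].
\]
The point is that one curve works for all specializations.

\begin{lem}\label{lem:contour}
Suppose that $\trho^+=\rho\cup e^{-2T}\trho^-$ for a specialization $\rho$, with $\sigma T\ge5\tau$. For every $k$, eventually $|e^{S(\zeta/\sigma)}|\le C_k\langle\zeta\rangle^{-k}$ on $\mathcal C(T)$.
\end{lem}
\begin{proof}
We first follow $\xi=\min(\varsigma(\theta),T)+\im\theta$ for $0<\theta<\pi$, and write $z=e^\xi$. One checks that
\[
\frac{xz}{1-xz}-\frac x{1-x}-\frac{2x}{(1-x)^2}\frac{z-1}{z+1}=\frac{x(1+x)}{(1-x)^3}\,\frac{(z-1)^2}{z+1}\,\frac{1-x}{1-xz}.
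\]
Sum this over $\trho^+$, and with $z$ replaced by $1/z$ over $\trho^-$. The third terms cancel by the normalization, leaving
\[
S'(\xi)=2\sigma^3\tanh\frac\xi2\int\frac{z-1}{1-b(z-1)}\,\varpi(\dx b)
\]
for a probability measure $\varpi$ on $[-1/d,1/d]$.

On the curved part $|\cosh(\xi/2)|=1$, so $\tanh(\xi/2)\,\dx\xi$ is a positive multiple of $\im$. Therefore
\begin{equation}\label{eq:curved}
-\frac{\dx}{\dx\theta}\Re S=2\sigma^3\Big|\tanh\frac\xi2\,\frac{\dx\xi}{\dx\theta}\Big|\int\frac{\Im z\ \varpi(\dx b)}{|1-b(z-1)|^2}\ge\frac{c\,\sigma^3\theta\sin\theta}{(1+\theta/d)^2}.
\end{equation}
On the vertical part $e^{-2T}z=1/\bar z$, so the contributions of $e^{-2T}\trho^-$ and $\trho^-$ to $\Im S'$ cancel. There $T\le\theta$, and
\begin{equation}\label{eq:vertical}
-\frac{\dx}{\dx\theta}\Re S=\sum_{x\in\rho}\frac{x\Im z}{|1-xz|^2}\ge\frac{c\,V(\rho)\sin\theta}{(1+\theta/d)^2}.
\end{equation}
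As in~\eqref{eq:V}, $V(\rho)=\int_0^{2T}W(e^{-t}\trho^-)\dx t\ge c\min(T,d)W(\trho^-)$. Also $2\sigma^3\le2V(\rho)/d+2W(\trho^-)$. Together these give $V(\rho)\ge c\sigma^3\min(T,d)\ge c\sigma^2$.

So $\Re S$ decreases along the whole path. For $y=\sigma\theta\le\pi\sigma/2$, its rate of decrease in $y$ is at least $c\min(y,\sigma d)^2$ on the curved part and $c\min(y,\sigma d)^2/y$ on the vertical part. Since $\sigma d\to\infty$, the asserted bound holds on this path.

Finally, $|1-xz^{\pm1}|\ge c(1-x)$ when $|\Re\xi|\le|\Im\xi|\le\pi$. There $|S'''|\le C\sigma^3$ and $|S'|\le C\sigma^3|\xi|^2$. So moving to $\mathcal C(T)$ changes $S$ by $O(1)$. Negative $\theta$ follow by conjugation.
\end{proof}

Variables of type $1$ will run over $\mathcal C(t_1)$. If $\eta_2>0$, those of type $2$ run over $\mathcal C(t_2)$. The lemma applies to them with the boundaries exchanged, which replaces $S(\xi)$ by $-S(-\xi)$. No pole is crossed in these deformations.

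If $\eta_2=0$, we use $\mathcal C(t_2+r)$ for type $2$. The lemma applies because $\trho^-=\rho^-\cup v^2\rho^+\cup p\rho^-\cup pv^2\trho^+$. The poles crossed in this case are handled below.

\textbf{The other factors.\ } Write $X\lesssim Y$ if $|X|\le C\langle\zeta\rangle^C\langle\omega\rangle^C|Y|$. On the final contours, and between them and the line $\Re=\tau$, the zeros of the $P$'s and $\Theta$'s left in the denominator of~\eqref{eq:Ks} are at distance $\gtrsim1$. This is the purpose of the term $\tau/(1+y^2)$.

\begin{lem}\label{lem:tame}
In these regions,
\[
\Phi_i(\zeta)\Phi_j(\omega)R_{i,j}(\zeta/\sigma,\omega/\sigma)\lesssim\exp\big(e_iS(e_i\zeta/\sigma)+e_jS(e_j\omega/\sigma)\big).
\]
If $\eta_2=\infty$, the left side tends to $0$ for $i=j$, and to $e^{\zeta^3/3+\omega^3/3}/(\zeta+\omega)$ for $(i,j)=(1,2)$.
\end{lem}
\begin{proof}
Let $\Pi_a(\theta)=|(ae^{-r+\im\theta};p)_\infty|/(ae^{-r};p)_\infty$. Take $|a|\le1$, $0\le t\le2r$, $|\Re\zeta|\le C\sigma\min(r,1)$, and $\theta=\Im\zeta/\sigma$. We claim that
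\begin{equation}\label{eq:P}
P_{ae^{-t}}(\zeta)\lesssim\Pi_a(\theta),\qquad\text{and}\quad\Pi_a(\theta)\lesssim P_{ae^{-t}}(\zeta)\ \text{ at distance}\gtrsim1\text{ from the zeros}.
\end{equation}
Fix a large $j_0$. Each of the first $j_0$ factors of either product is $\lesssim1$, and so is its reciprocal at such a distance from its zeros. The remaining factors are governed by $\Lambda(\xi)=\sum_{j\ge j_0}\log(1-ap^je^{-\xi})$. For real $|s|\le Cr$ we have $|\Lambda''(s)|\le C/r^2$ and
\[
|\Lambda'(s+\im\theta)-\Lambda'(s)|\le C\sum_{j\ge1}\min\Big(\frac1{rj},\frac{|\theta|}{r^2j^2}\Big)\le\frac Cr\log\Big(2+\frac{|\theta|}r\Big).
\]
By the first bound, these factors contribute $\Re\Lambda(s+\im\theta)-\Lambda(s)+O(1)$ to $\log|P_{ae^{-t}}(\zeta)|$, where $s=t+\Re\zeta/\sigma$. By the second, moving $s$ to $r$ changes this by $O(\log\langle\zeta\rangle)$. This proves~\eqref{eq:P}.

Next,
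\begin{equation}\label{eq:Xi}
\sigma\Theta(2t_2+\zeta/\sigma)=\Xi\,e^{\kappa\zeta}P_{v^2}(\zeta)P_{u^2}(-\zeta),\qquad\kappa=\frac{\ell(v^2)-\ell(u^2)+1/2}\sigma,
\end{equation}
for a constant $\Xi$. We have $0\le\ell(v^2)-\ell(u^2)\le\ell(v^2)-\ell(pv^2)\le\sigma/(1+2\sigma t_2)$. So $\kappa$ is bounded, and it tends to $0$ if $\eta_2=\infty$. The product formula gives $\Theta(s)\ge cs$ for $0\le s\le3r/2$. Evaluating~\eqref{eq:Xi} at $\zeta=\tau$ shows that $\Xi\asymp1$ if $\eta_2<\infty$, and that $\Xi\to\infty$ otherwise. The same representation holds for $\sigma\Theta(\zeta/\sigma)$, with $(v^2,u^2)$ replaced by $(1,p)$ and a constant of order $1$.

In particular, $\Xi\Phi_2$ is~\eqref{eq:Phi} with the boundaries exchanged, up to a factor $e^{O(\zeta)}$. The powers of $\Xi$ in the entries $(1,1)$, $(1,2)$, $(2,2)$ are $-1$, $0$, $-3$. This gives the assertion for $\eta_2=\infty$.

The argument of $\vartheta$ has real part at most $\min(2r,r+4)$ in absolute value. So $\vartheta$ is bounded: use $\vartheta(s)\le e^{s^2/2r}$ for $r\le4$, and the defining series for $r\ge4$. By~\eqref{eq:P}, the factors $\Pi_a$ coming from the $P^{(i)}$ cancel between numerator and denominator. With $\theta'=\Im\omega/\sigma$, it remains to bound
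\[
\frac{\Pi_1(\theta-\theta')^2}{\Pi_1(\theta+\theta')^2\,\Pi_1(2\theta)\,\Pi_1(2\theta')}.
\]
The triple product identity and Poisson summation show that $\Pi_1(\theta)^2$ is proportional to $\sum_ke^{-(\theta-\pi-2\pi k)^2/4r}$. Hence $\Pi_1(\theta)^2\asymp e^{\beta(\theta)/4r}$ uniformly in $r$, where $\beta$ is $2\pi$-periodic and equals $\theta(2\pi-\theta)$ on $[0,2\pi]$. The function $\beta(\theta)+\theta^2$ is convex on $\R$. Choosing $t\equiv\theta+\theta'$ modulo $2\pi$ with $|t|\le\pi$, we get
\[
2\beta(\theta-\theta')\le\beta(2\theta)+\beta(2\theta')+2t^2\le\beta(2\theta)+\beta(2\theta')+2\beta(\theta+\theta').
\]
So the ratio is bounded.
\end{proof}

\textbf{Convergence for $\eta_2>0$.\ } Fix $s$. By the two lemmas and dominated convergence, the double integrals~\eqref{eq:Ks} over the final contours converge locally uniformly in real $x,y$, together with their derivatives. Each of these is bounded by $Ce^{-\tau(x+y)}$ for $x,y\ge s$. In the limit, Lemma~\ref{lem:tame} and the decay of $e^{\zeta^3/3}$ let us move the contours to $\tau+\im\R$. We obtain~\eqref{eq:A}. If $\eta_2=\infty$, we obtain the Airy kernel in the entry $(1,2)$ and zero on the diagonal.

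The probability that the shifted process has no point above $m_1+\sigma s$ is
\begin{equation}\label{eq:series}
\sum_{n\ge0}\frac{(-1)^n}{n!}\sum_{k_1,\dots,k_n>m_1+\sigma s}\pf[K(k_i,k_j)]_{i,j=1}^n.
\end{equation}
By Hadamard's inequality the $n$-th term is at most $C^nn^{n/2}/n!$. So~\eqref{eq:series} converges to $F^{\eta_1,\eta_2;\alpha_1,\alpha_2}(s)$.

\textbf{Convergence for $\eta_2=0$.\ } The double integrals over the final contours are treated as above. We must add the residues met on the way to $\mathcal C(t_2+r)$. Put $z=ve^\xi$ and $H_2(z)=h_2(z)H(\rho^-;z/v)$. The relation $\trho^-=\rho^-\cup v^2\trho^+$ gives
\begin{equation}\label{eq:f2}
f_2(\xi)=\mathrm{const}\cdot z^{1/2}H_2(z)\,\frac{\mathcal H(z)}{\mathcal H(1/z)\,(pz^{-2};p)_\infty},
\end{equation}
with $\mathcal H$ holomorphic and nonzero near the closed unit disc. If $a_2=1$, we replace this factor $h_2(z)$ by $h_2(\kappa z)$ and let $\kappa\uparrow1$ after deforming.

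First move the contours from just inside $|z|=1$ to just outside. In the entry $(2,2)$ this crosses $\xi+\xi'=2t_2$ and adds to $\sigma K_{2,2}$ the term
\[
\mathcal B(x,y)=-e^{-\sigma t_2(x+y)}\int_{-\im\pi\sigma}^{\im\pi\sigma}\Sigma(\zeta)e^{-(x-y)\zeta}\frac{\dx\zeta}{2\pi\im},\qquad\Sigma(\zeta)=\Phi_2(\sigma t_2+\zeta)\Phi_2(\sigma t_2-\zeta)\,\sigma\Theta(2\zeta/\sigma).
\]
We have $\Sigma\to\phi_2/\phi_1$. By~\eqref{eq:f2}, $\Sigma(\zeta)$ is a constant multiple of $(z-1/z)H_2(z)H_2(1/z)$, with $z=e^{\zeta/\sigma}$. The only other poles that can be crossed are those of $h_2(z)$, and this happens only if $\alpha_2=0$.

\emph{The case $\alpha_2<\infty$.} The Fourier coefficients of $(z-1/z)h_2(z)h_2(1/z)$ are $\frac12\sgn(j)\mathfrak b(|j|-1)$, with $\mathfrak b$ as in~\eqref{eq:b}. The factor $|H(\rho^-;z/v)|^2$ convolves them with a symmetric law of variance $2V(\rho^-/v)\le Ct_2\sigma^3=o(\sigma^2)$. The multiplicative constant is fixed by $\Sigma\to\phi_2/\phi_1$. So $\mathcal B$ is bounded and, off the diagonal, equals~\eqref{eq:B} up to $o(1)$. If $b_2<1$ there is also a bounded multiple of $(-1)^{k-k'}\sgn(k-k')$.

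If $\alpha_2=0$, the pole $z=1/a_2$ lies at $\zeta=o(1)$. Its residue terms converge, by the same domination, to those in the definition of $A$. The double residue vanishes by antisymmetry.

If $b_2<1$, we also cross $z=-1$. Adding $\im\pi$ to $\xi=t_2$ changes only the sign of $R$. So by~\eqref{eq:f2} this residue is the one at $z=1$ times
\[
\pm(-1)^{k-1/2}\,\frac{(1-b_2)H(\rho^-;-1/v)}{(1+b_2)H(\rho^-;1/v)},
\]
which has modulus at most $1$. The mixed double residues at $z=\pm1$ are likewise bounded, and they carry the sign $(-1)^{k-1/2}$ of the variable placed at $-1$.

All entries are thus bounded, with a factor $e^{-\tau x}$ for each index of type $1$, and Hadamard's bound applies as before. Pass to a subsequence along which the coefficients of the alternating terms converge. In each term of a pfaffian, a summation variable occurs in exactly one index of type $2$. The alternating terms therefore cancel in the limit between even and odd sites, and~\eqref{eq:series} has the asserted limit.

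\emph{The case $\alpha_2=\infty$.} Here $H_2(z)H_2(1/z)$ is a nonnegative combination of the characters $\chi_g$. Hence $(y-x)\mathcal B(x,y)\ge0$. Remove the prefactor $e^{-\sigma t_2(x+y)}$, which is bounded and tends to $1$, and give each lattice point the mass $1/\sigma$. We get a positive measure in $x-y$ with Fourier transform $\Sigma'\to2\varkappa$. It therefore converges weakly to $2\varkappa\delta_0$.

Expand the $n$-th pfaffian of~\eqref{eq:series} in the entries $\mathcal B$. After relabeling, a term with $l$ of them is $\pm\prod_{i\le l}\mathcal B(x_{2i-1},x_{2i})$ times a pfaffian of size $2(n-l)$, and it occurs $n!/(2^ll!(n-2l)!)$ times. The variables $x_{2i-1},x_{2i}$ enter the smaller pfaffian only through two indices of type $1$. Replacing one of these rows and columns by a divided difference extracts the factor $x_{2i}-x_{2i-1}$.

By the derivative bounds, what remains is continuous, converges locally uniformly, and is at most $C^nn^{(n-l)/2}e^{-\tau\sum x_i}$. So each term converges to the corresponding term with $2\varkappa\delta'$. The series converges as well, since $\sum_{n,l}C^nn^{(n-l)/2}/(l!(n-2l)!)<\infty$.

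\textbf{No mass escapes.\ } The bounds above show that the limit $F^{\cdots}(s)$ is continuous and tends to $1$ as $s\to\infty$. So the shift $2D$ may be dropped. It remains to prove that $F^{\cdots}(-\infty)=0$ when $\eta_2<\infty$.

The expected number of shifted points above $m_1+\sigma s$ tends to $\int_s^\infty A_{1,2}(x,x)\dx x$. This number of points is at most $\#\{j:\lambda_j>m_1+\sigma(s-1)\}+2|D|\mathbf 1_{2|D|>\sigma}$, and the last term has bounded expectation. By Proposition~\ref{prop:fkg}, it suffices to show that $\int_\R A_{1,2}(x,x)\dx x=\infty$.

For small $h>0$, take $\tau=h/2$ in~\eqref{eq:A}. Fourier inversion gives
\[
\int_\R e^{hx}A_{1,2}(x,x)\dx x=\frac1{\sn(h)}\int_\R\frac{\phi_1(h/2+\im y)}{\phi_1(-h/2+\im y)}\,\frac{\sn(2\eta_2+2\im y)}{\sn(2\eta_2-h+2\im y)}\,\frac{\dx y}{2\pi}+O(1).
\]
The $O(1)$ is the residue term present when $\eta_2=\alpha_2=0$, a constant multiple of $\phi_1(h)$. The integrand is bounded for $|y|\le1$. For $|y|\ge1$ it equals $\exp\big(-hy^2+O(h\log(2+|y|))\big)$, because $E_t'/E_t=O(\log(2+|y|))$ there. The right side is therefore asymptotic to $h^{-3/2}/(2\sqrt\pi)$ as $h\downarrow0$.

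Since $A_{1,2}(x,x)$ is nonnegative and decays exponentially at $+\infty$, its integral over $\R$ diverges. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
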